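# A convergent conservative entropy scheme for the Landau–Coulomb equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a fully discrete scheme for the homogeneous Landau equation with Coulomb potential that is positive, conserves mass, momentum and energy, and satisfies the H-theorem. We prove that it converges, along subsequences, to an H-solution for every datum of finite mass, energy and entropy. The meshes are arbitrary shape-regular tetrahedral meshes, and no relation between the discretization parameters is needed. For Schwartz data the whole sequence converges in $L^1$, uniformly for all times. For solutions with smooth Gaussian tails we prove error estimates, of second order on uniform meshes.

## 1. Introduction

The Landau–Coulomb equation on $\mathbb R^3$ is

$$\partial_tf=\operatorname{div}\int a(v-v_*)(f_*\nabla f-f\nabla f_*)\,dv_*=(a*f):\nabla^2f+8\pi f^2,\qquad a(z)=\frac{|z|^2\mathrm{Id}-z\otimes z}{|z|^3}.\tag{1}$$

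A star denotes evaluation at $v_*$.

### 1.1 Previous results

Conservative, entropy-dissipating discretizations of (1) have been studied since Degond and Lucquin-Desreux [DL]. Buet and Cordier [BC] proved existence and positivity on a fixed mesh. Implicit and finite element versions appear in [LM, HBK]. To our knowledge, no deterministic scheme with these properties has been proved to converge to (1), even for smooth data. The closest results are the following.

- Filbet, Gui and He [FGH] prove high-order error estimates for a time-continuous spectral method for (1). They need data in a weighted $H^7$ space or better, and a resolution that grows with the final time. Their method does not preserve positivity, the conservation laws or the H-theorem.
- Pennie and Gamba [PG] treat a conservative spectral method for hard potentials.
- Carrillo, Delgadino and Wu [CDW] prove convergence of a particle method to a regularized equation.
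- Feng and Wang [FW] prove quantitative, uniform-in-time convergence of Kac's time-continuous stochastic particle system. They assume Gaussian tails and bounds on derivatives of $\ln f_0$.

We use the idea of Cancès and Guichard [CG] for local parabolic equations (see also [CNV]): apply a consistent, non-monotone discrete gradient to the entropy variable, and weight it by the *arithmetic mean* of the mobility. This mean dominates the maximum, so the dissipation controls every defect in the chain rule.

The new difficulty is that the Landau dissipation is nonlocal and degenerate. Desvillettes [D] proved its coercivity using the exact chain rule. Proposition 6 below is a discrete substitute, uniform in the mesh.

### 1.2 H-solutions

Write $\langle v\rangle=(1+|v|^2)^{1/2}$ and $H(f)=\int f\ln f$, and let $M$ be the standard Gaussian. Throughout, $f_0\ge0$ has finite entropy and is normalized by $\int f_0\,(1,v,|v|^2)=(1,0,3)$. Set $\nabla\ln f=2\nabla\sqrt f/\sqrt f$ on $\{f>0\}$, and $0$ elsewhere. Define

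$$\mathcal B_f(X,Y)=\frac12\iint ff_*\,(X-X_*)\cdot a(v-v_*)(Y-Y_*),$$

$$D(f)=\mathcal B_f(\nabla\ln f,\nabla\ln f),\qquad I(f)=\int\langle v\rangle^{-3}f|\nabla\ln f|^2 .$$

An *H-solution* [V] is a weakly continuous map $f:[0,\infty)\to L^1$, with $f\ge0$ and $f(0)=f_0$, that conserves mass, momentum and energy, has $I(f)\in L^1_{\rm loc}([0,\infty))$, and satisfies

$$H(f(t))+\int_0^tD(f)\le H(f_0),\qquad \Big[\int f\varphi\Big]_0^t=\int_0^t\Big(\int f\partial_t\varphi-\mathcal B_f(\nabla\ln f,\nabla\varphi)\Big)$$

for all $t$ and all $\varphi\in C_c^\infty([0,\infty)\times\mathbb R^3)$. By [D], the condition on $I(f)$ follows from Villani's original definition.

We quote two results.

**(F1)** [CDH, Lemma 8 and Theorem 2] If $f_0$ has moments of all orders, then every H-solution has all moments locally bounded in time, and $H(f(t)|M):=\int f\ln(f/M)\to0$ as $t\to\infty$.

**(F2)** [GS; FGH, Proposition 1.1] If $f_0$ is a Schwartz function, then (1) has a global smooth solution $g\ge0$ that is bounded in every polynomially weighted Sobolev space.

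### 1.3 The scheme

Let $\Omega\supset B_R$ be a bounded connected polyhedral domain with a conforming tetrahedral mesh. Each cell $K$ has diameter $h_K\le h\le1$ and contains a ball of radius $h_K/\theta$. The constant $\theta$ is fixed, and all constants may depend on it.

Let $v_i$ be the nodes, $\phi_i$ the hat functions, and $\omega_i=\int\phi_i=\sum_{K\ni i}|K|/4$. For a nodal vector $\psi$, let $\Pi\psi=\sum\psi_i\phi_i$, and let $\nabla_K\psi$ be the gradient of $\Pi\psi$ on $K$. Functions are identified with their nodal values. Put

$$(\varphi,\psi)_h=\sum_i\omega_i\varphi_i\psi_i,\qquad f_K=\frac14\sum_{i\in K}f_i,\qquad c_K=\nabla_K\frac{|v|^2}2,\qquad a_h(z)=\frac{|z|^2\mathrm{Id}-z\otimes z}{\max(|z|,h)^3}.$$

The point $c_K$ is the circumcentre of $K$. Evaluating the kernel at discrete gradients of the energy is a device from [SS, H]. Define

$$B_f(\varphi,\psi)=\frac12\sum_{K,L}|K||L|f_Kf_L\,(\nabla_K\varphi-\nabla_L\varphi)\cdot a_h(c_K-c_L)(\nabla_K\psi-\nabla_L\psi).$$

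Given a time step $\tau>0$, the scheme is

$$(f^n-f^{n-1},\psi)_h+\tau B_{f^n}(\ln f^n,\psi)=0\qquad\text{for all nodal }\psi.\tag{2}$$

Set $H_h(f)=(f,\ln f)_h$ and $D_h(f)=B_f(\ln f,\ln f)$. Let $\bar f$ equal $f_K$ on $K$ and $0$ outside $\Omega$. Finally, put $t_n=n\tau$, $n(t)=\lceil t/\tau\rceil$ and $f_h(t)=\bar f^{\,n(t)}$.

### 1.4 Results

**Theorem 1 (structure).** For every $\tau>0$ and $f^{n-1}>0$, (2) has a solution $f^n>0$. Every solution conserves $(f,1)_h$, $(f,v)_h$ and $(f,|v|^2)_h$, and satisfies

$$H_h(f^n)+\tau D_h(f^n)\le H_h(f^{n-1}).\tag{3}$$

If the $c_K$ are not coplanar, the stationary states are exactly the vectors $\exp(\alpha+b\cdot v_i+\lambda|v_i|^2/2)$.

The next results hold for any choice of solutions of (2). Consider any sequence of discretizations with $h\to0$, $\tau\to0$ and $R\to\infty$, and initial vectors $f^0>0$ such that

$$(f^0,1)_h=1,\qquad \bar f^{\,0}\to f_0\ \text{in }\mathcal D',\qquad (f^0,|v|^2)_h\to3,\qquad \limsup H_h(f^0)\le H(f_0).\tag{4}$$

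By Jensen's inequality one may take $f_i^0=\omega_i^{-1}\int F\phi_i$, where $F$ is the normalized restriction of $(1-h)f_0+hM$ to $\Omega$.

**Theorem 2 (convergence for all data).** Every subsequence has a further subsequence along which $f_h\to f$ strongly in $L^1((0,T)\times\mathbb R^3)$ for all $T$, where $f$ is an H-solution with datum $f_0$. Moreover $f_h(t_h)\rightharpoonup f(t)$ in $L^1$ whenever $t_h\to t$.

**Theorem 3 (uniformity in time).** If $f_0$ is a Schwartz function, possibly with vacuum, then along the whole sequence

$$\sup_{t\ge0}\|f_h(t)-g(t)\|_{L^1}\to0 .$$

For rates we assume that, for some $\mu>0$,

**(T)** on $[0,T]\times\mathbb R^3$ we have $0<g\le Ce^{-\mu|v|^2}$, and every derivative $\partial_t^j\partial_v^\alpha\ln g$ is bounded by a polynomial in $v$.

Lemma 9 verifies (T), for every $T$, when $f_0$ is any finite sum of Maxwellians.

The *Kuhn mesh* divides $[-R,R]^3$ into equal cubes of diameter $h$, and each cube into the six tetrahedra around its diagonal parallel to $(1,1,1)$.

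**Theorem 4 (error estimate).** Assume (T). There are $N,R_0,C$, depending on $g,T,\theta$, with the following property. Suppose that $R\ge R_0$, $B_R\subset\Omega\subset B_{2R}$, $(h+\tau)R^N\le1$ and $f_i^0=f_0(v_i)/(f_0,1)_h$. Then

$$\max_{t_n\le T}\sum_i\omega_i|f_i^n-g(t_n,v_i)|\le C\big(h^\kappa+\tau+e^{-\mu R^2/6}\big),$$

with $\kappa=1$ in general and $\kappa=2$ on the Kuhn mesh.

Thus $\tau=h^\kappa$ and $R$ a large multiple of $\sqrt{\ln(1/h)}$ give the error $O(h^\kappa)$.

Subsequences appear in Theorem 2 because uniqueness of H-solutions is unknown for rough data. We do not prove uniqueness for (2). The orders in Theorem 4 are lower than the spectral orders of [FGH].

## 2. Preliminaries

Shape regularity gives, for $\xi\in\mathbb R^3$ and $v\in K$,

$$h_K|\xi|\le C\max_{i,j\in K}|\xi\cdot(v_i-v_j)|,\qquad |\nabla_K\varphi-\nabla\varphi(v)|\le Ch_K\|\nabla^2\varphi\|_{L^\infty(K)},\qquad |c_K-v|\le Ch_K.\tag{5}$$

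Put $d_{KL}=\max(|c_K-c_L|,h)$. Then

$$|a_h(c_K-c_L)|\le d_{KL}^{-1},\qquad |\nabla_K\varphi-\nabla_L\varphi|\le Cd_{KL}\sup_{\operatorname{conv}(K\cup L)}|\nabla^2\varphi|.\tag{6}$$

The *star* of a node is the union of the cells containing it. For an interior node $i$, these cells have diameters comparable to their maximum $h_i$, they satisfy $\omega_i\le C|K|$, and the star contains $B(v_i,h_i/C)$. Hence, with $j$ ranging over the neighbours of $i$,

$$\max_j\ \xi\cdot(v_j-v_i)\ge c\,h_i|\xi|.\tag{7}$$

**Lemma 5.** Let $\rho>0$ be a nodal vector, $u=\ln\rho$, $\hat\rho=\max_{i\in K}\rho_i$, and $\min_{i\in K}\rho_i\le\tilde\rho\le\hat\rho$. Then

$$|\nabla_K\rho|\le C\hat\rho|\nabla_Ku|,\qquad |\nabla_K\sqrt\rho|\le C\sqrt{\hat\rho}\,|\nabla_Ku|,\qquad |\nabla_K\rho-\tilde\rho\nabla_Ku|\le Ch\hat\rho|\nabla_Ku|^2 .$$

*Proof.* We have $\rho_i-\rho_j=\rho_{ij}(u_i-u_j)$ with $\rho_{ij}$ between $\rho_i$ and $\rho_j$. Moreover $|\rho_{ij}-\tilde\rho|\le\operatorname{osc}_K\rho\le\hat\rho h_K|\nabla_Ku|$. The first inequality of (5) gives the first and third bounds. The second is the first applied to $\sqrt\rho$. ∎

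For $\rho=f$ we have $\hat\rho\le4f_K$. This is the purpose of the arithmetic mean.

**Proof of Theorem 1.** Define a continuous map $\mathcal F$ on nodal vectors by

$$\mathcal F(u)\cdot\psi=(e^u-f^{n-1},\psi)_h+\tau B_{e^u}(u,\psi).$$

Since $f^{n-1}>0$, we have $\mathcal F(u)\cdot u\ge(e^u-f^{n-1},u)_h\to\infty$ as $|u|\to\infty$. By Brouwer's theorem $\mathcal F$ has a zero $u$, and $f^n=e^u$ solves (2).

Because $a_h(z)z=0$, the form $B_f(\cdot,\psi)$ vanishes for $\psi=1,v,|v|^2$. This gives the conservation laws and the stationarity of Maxwellians. Taking $\psi=\ln f^n$ and using convexity gives (3). That there are no other stationary states is shown at the end of Step 1 in the next section. ∎

## 3. Coercivity of the discrete dissipation

Let $\mathcal A(E)$ be the set of positive nodal vectors with $(f,1)_h=1$, $(f,|v|^2)_h\le E$ and $H_h(f)\le E$. For such $f$, the function $\bar f$ is a probability density with bounded second moment, and $H(\bar f)\le H_h(f)$. Hence $\int\bar f|\ln\bar f|\le C(E)$. In particular, the densities $\bar f$ are uniformly integrable and $H_h(f)\ge-C(E)$.

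Put $r_0=\max(1,\sqrt{8E})$ and

$$I_f(u)=\sum_K|K|f_K\langle c_K\rangle^{-3}|\nabla_Ku|^2 .$$

**Proposition 6.** For all $E,\Lambda\ge1$ there are $h_0,C>0$ with the following property. Let $h\le h_0$, $R\ge r_0+4$ and $f\in\mathcal A(E)$. Let $p>0$ be a nodal vector with $\Lambda^{-1}\le p_i\le\Lambda$ for $|v_i|\le r_0+3$. Then $u=\ln(f/p)$ satisfies

$$I_f(u)\le CB_f(u,u)+C\Big(\sum_{|v_i|\le r_0+3}\omega_i|f_i-p_i|\Big)^2 .$$

In particular, taking $p=1$,

$$I_f(\ln f)\le C(1+D_h(f)).\tag{8}$$

*Remark.* The analogue of (8) fails for the classical lattice scheme with nodal mobility $f_if_j$ and one-sided differences. Multiply a Maxwellian by $\delta$ on the odd sublattice and renormalize. Only pairs of opposite parity dissipate, so at fixed $h$ the dissipation is $O(\delta\ln^2\delta)$. The discrete Fisher information remains at least of order $h^{-2}$.

*Proof.* Write $X_K=\nabla_Ku$ and $\mathcal D=B_f(u,u)$.

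**Step 1: $X$ is close to a field $b+\lambda c_K$.** This step adapts the multiplier argument of [D]. With $q_{KL}=(c_K-c_L)\times(X_K-X_L)$,

$$\mathcal D=\tfrac12\sum_{K,L}|K||L|f_Kf_L\,d_{KL}^{-3}|q_{KL}|^2 .$$

Call a cell *central* if it has a vertex in $\overline{B}_{r_0}$. Central cells carry $\bar f$-mass at least $7/8$. Let $\nu_L$ be the weights $|L|f_L$, restricted to central cells and normalized. Put $Q_K=\sum_L\nu_L|q_{KL}|^2$. Since $d_{KL}\le C\langle c_K\rangle$ for central $L$,

$$\sum_K|K|f_K\langle c_K\rangle^{-3}Q_K\le C\mathcal D.\tag{9}$$

Let $\bar c$ and $\Sigma$ be the mean and covariance of $c_L$ under $\nu$. The central cells with $c_L$ within distance $\delta$ of a given plane lie in a set of volume at most $C(\delta+h)$. By uniform integrability, their $\nu$-mass is at most $1/2$ when $\delta$ and $h_0$ are small. Hence $\Sigma\ge c\,\mathrm{Id}$.

Let $e_m$ be the coordinate vectors. The numbers $\beta_L^m=e_m\cdot\Sigma^{-1}(c_L-\bar c)$ are bounded on central cells, and

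$$\sum_L\nu_L\beta^m_L=0,\qquad \sum_L\nu_L\beta_L^mc_L=e_m .$$

Therefore

$$\sum_L\nu_L\beta_L^mq_{KL}=-e_m\times X_K-c_K\times b_m+b_m',$$

with vectors $b_m,b_m'$ independent of $K$. Since $\sum_me_m\times(e_m\times X)=-2X$, there are a matrix $A$ and a vector $b$ such that

$$|X_K-Ac_K-b|^2\le CQ_K\qquad\text{for every }K.\tag{10}$$

By (9) and (10),

$$\sum_{K,L}\nu_K\nu_L\,|(c_K-c_L)\times A(c_K-c_L)|^2\le C\mathcal D .$$

The average of $(c_K-c_L)\times A(c_K-c_L)$ against $\nu_K\nu_L\beta_K^j\beta_L^k$ is $-(e_j\times Ae_k+e_k\times Ae_j)$. These vectors are therefore $O(\sqrt{\mathcal D})$. They all vanish exactly when $z\times Az\equiv0$, that is, when $A$ is scalar. By equivalence of norms, $|A-\lambda\,\mathrm{Id}|\le C\sqrt{\mathcal D}$ for some $\lambda$. Thus

$$X_K=b+\lambda c_K+Y_K,\qquad \sum_K|K|f_K\langle c_K\rangle^{-3}|Y_K|^2\le C\mathcal D.\tag{11}$$

On any fixed mesh with non-coplanar circumcentres, the same algebra works with all cells declared central. It shows that $D_h(f)=0$ implies $\nabla_K\ln f=b+\lambda c_K$ for all $K$. Since stationary states have $D_h=0$ and $\Omega$ is connected, this completes the proof of Theorem 1.

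**Step 2: many nodes are resolved by the mesh.** Put $s=|b|+|\lambda|$. By (11), $I_f(u)\le C(\mathcal D+s^2)$, so it remains to bound $s$. We may assume $s^2>A_0\mathcal D$, with $A_0$ a large constant fixed below.

Let $\ell(v)=(b+\lambda v)/s$, which is 1-Lipschitz. Let $\delta\le1/6$. If the set $\{v\in \overline B_{r_0+1}:|\ell|\le3\delta\}$ is nonempty, then $|\lambda|/s\ge1/(2r_0+4)$. Hence this set always has volume at most $C\delta^3$.

Call a node $i$ *good* if

1. $|v_i|\le r_0$;
2. $|\ell(v_i)|\ge2\delta$;
3. $f_j\le\Gamma f_i$ for every neighbour $j$;
4. $|Y_K|\le\epsilon s$ for every $K\ni i$.

We estimate the mass $\sum\omega_if_i$ of the other nodes. Condition 1 removes mass at most $1/8$. Among the nodes satisfying it:

- Those violating 2 have their stars in the small set above, if $h_0\le\delta$. Fix $\delta$ so small that their mass is at most $1/8$.
- Those violating 3 have mass at most $C\Gamma^{-1}\sum_i\sum_{K\ni i}|K|f_K\le C/\Gamma$. Fix $\Gamma$ so that this is at most $1/8$.
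- Those violating 4 have mass at most $C\mathcal D/(\epsilon s)^2$, by (11) and the bound $\omega_if_i\le C|K|f_K$. Once $\epsilon$ is fixed, choose $A_0$ so that this is at most $1/8$.

Good nodes thus carry mass at least $1/2$.

Let $i$ be good. For $K\ni i$ we have $|X_K-s\ell(v_i)|\le(\epsilon+Ch)s$. Choose $\epsilon$ and $h_0$ small compared with $\delta$. Then (7) gives a neighbour $j$ with

$$c\,\delta h_is\le u_j-u_i\le\ln(\Gamma\Lambda^2).$$

Hence $h_is\le C$, and $\Pi u$ oscillates by at most $C$ on the star of $i$. On that star, the function $F=\exp(\Pi u)$ satisfies $F\ge cf_i$, and $|\ell|\ge\delta$.

Let $0\le\chi\le1$ be smooth, equal to $1$ on $B_{r_0+1}$ and supported in $B_{r_0+2}$. We obtain

$$\int\chi F|\ell|^2\ge\sum_{i\text{ good}}\int\phi_iF|\ell|^2\ge c.\tag{12}$$

**Step 3: integration by parts.** The Lipschitz function $F$ obeys the exact chain rule $\nabla F=FX_K$ on $K$. By (11),

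$$s\int\chi F|\ell|^2=-\int(F-1)\operatorname{div}(\chi\ell)-\sum_K\int_K\chi F\,\ell\cdot\big(Y_K+\lambda(c_K-v)\big).$$

On a cell $K$, the function $F$ lies between the extreme values of $f_i/p_i$. If $K$ meets $\operatorname{supp}\chi$, this gives $F\le4\Lambda f_K$ and $|F-1|\le\Lambda\sum_{i\in K}|f_i-p_i|$. With (11) and (12),

$$cs\le C\sum_{|v_i|\le r_0+3}\omega_i|f_i-p_i|+C\sqrt{\mathcal D}+Chs .$$

The last term is absorbed for $h_0$ small. ∎

## 4. Proof of Theorem 2

By Theorem 1 and (4), all $f^n$ lie in one class $\mathcal A(E)$. By (3) and (8),

$$\sum_{n\ge1}\tau D_h(f^n)\le C,\qquad \sum_{1\le n\le n(T)}\tau I_{f^n}(\ln f^n)\le C(1+T).\tag{13}$$

We extract subsequences without relabelling.

**Compactness in time.** For $n'<n$, (2), (13) and the Cauchy–Schwarz inequality give

$$|(f^n-f^{n'},\varphi)_h|\le C\sqrt{t_n-t_{n'}}\ \sup_k B_{f^k}(\varphi,\varphi)^{1/2}.\tag{14}$$

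By (6),

$$B_f(\varphi,\varphi)\le C\|\nabla^2\varphi\|_\infty^2\sum|K||L|f_Kf_Ld_{KL}\le C\|\nabla^2\varphi\|^2_\infty,\tag{15}$$

where the sum runs over the pairs in which at least one cell meets $\operatorname{supp}\varphi$. Also $|(f,\varphi)_h-\int\bar f\varphi|\le h\|\nabla\varphi\|_\infty$.

The Arzelà–Ascoli and Dunford–Pettis theorems now give a weakly continuous $f$ with $f(0)=f_0$, such that $f_h(t_h)\rightharpoonup f(t)$ in $L^1$ whenever $t_h\to t$. Mass and momentum pass to the limit by the energy bound.

For the energy, take $\varphi_m=|v|^2(1-\chi(v/m))$, with $\chi$ a cutoff equal to $1$ on $B_1$. The Hessian of $\varphi_m$ is bounded uniformly in $m$, and the sum in (15) is at most $C/m$. Hence

$$\limsup_h\ (f^{n(t)},\varphi_m)_h\le\int f_0\varphi_m+C\sqrt{t/m}.$$

The right side tends to $0$ as $m\to\infty$, so $f$ conserves energy.

**Strong convergence.** Let $G_h(t)=\sqrt{f_K^n}\,\nabla_K\ln f^n$ on $K$, with $n=n(t)$, and $G_h=0$ outside $\Omega$. By (13), $\langle v\rangle^{-3/2}G_h\rightharpoonup\langle v\rangle^{-3/2}G$ in $L^2((0,T)\times\mathbb R^3)$ for some $G$. Lemma 5 gives, on $\Omega$,

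$$|\nabla\Pi f^n|\le C\sqrt{f_h}\,|G_h|,\qquad|\nabla\Pi\sqrt{f^n}|\le C|G_h|,\qquad|\nabla\Pi f^n-\sqrt{f_h}\,G_h|\le Ch|G_h|^2.\tag{16}$$

Moreover $|\Pi f^n-f_h|\le h|\nabla\Pi f^n|$ and $|\Pi\sqrt{f^n}-\sqrt{f_h}|\le h|\nabla\Pi\sqrt{f^n}|$.

Let $\zeta_\delta$ be a mollifier in $v$. By the first bound in (16), $f_h-f_h*\zeta_\delta=O(h+\delta)$ in $L^1_{\rm loc}$. For fixed $\delta$, we have $f_h*\zeta_\delta\to f*\zeta_\delta$ pointwise and boundedly. With the energy bound, this proves $f_h\to f$ in $L^1((0,T)\times\mathbb R^3)$.

The second bound in (16) shows that $\nabla\sqrt f\in L^2_{\rm loc}$. The third gives $\nabla f=\sqrt f\,G$. Hence $G=\sqrt f\,\nabla\ln f$ on $\{f>0\}$, and $I(f)\in L^1(0,T)$.

**The entropy inequality.** On $K\times L$ put

$$\Xi_h[\psi]=\sqrt{f^n_Kf^n_L}\ d_{KL}^{-3/2}\,(c_K-c_L)\times(\nabla_K\psi-\nabla_L\psi),$$

and extend by zero. Then $B_{f^n}(\varphi,\psi)=\frac12\iint\Xi_h[\varphi]\cdot\Xi_h[\psi]$.

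By (13), $\Xi_h[\ln f^n]\rightharpoonup\Xi$ in $L^2((0,T)\times\mathbb R^6)$. Away from the diagonal, the strong convergence of $\sqrt{f_h}$ and the weak convergence of $G_h$ identify the limit:

$$\Xi=|v-v_*|^{-3/2}(v-v_*)\times\big(\sqrt{f_*}\,G-\sqrt f\,G_*\big).$$

Restricting to $\{ff_*>0\}$ shows $\frac12\iint|\Xi|^2\ge D(f)$. Summing (3) and using (4), we find, whenever $t_h\to t$,

$$H(f(t))\le\liminf H(f_h(t_h))\le\limsup H_h(f^{n(t_h)})\le H(f_0)-\int_0^tD(f).\tag{17}$$

The first inequality is the weak lower semicontinuity of $H$ under a second moment bound.

**The equation.** Let $\varphi\in C_c^\infty(\mathbb R^3)$. By (6), $\Xi_h[\varphi]$ is $\sqrt{f_hf_{h*}}$ times a factor bounded by $Cd_{KL}^{-1/2}\min(1,d_{KL})\le C$. This factor converges pointwise off the diagonal. Hence, strongly in $L^2((0,T)\times\mathbb R^6)$,

$$\Xi_h[\varphi]\to\sqrt{ff_*}\,|v-v_*|^{-3/2}(v-v_*)\times(\nabla\varphi-\nabla\varphi_*).$$

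Summing (2) and passing to the limit gives

$$\int f(t)\varphi-\int f_0\varphi=-\int_0^t\mathcal B_f(\nabla\ln f,\nabla\varphi).$$

Time-dependent test functions follow by density, since $|\mathcal B_f(\nabla\ln f,\nabla\varphi)|\le C\|\varphi\|_{C^2}\sqrt{D(f)}$. ∎

## 5. Weak–strong uniqueness and proof of Theorem 3

Tabary [T] proved weak–strong uniqueness for H-solutions when the smooth solution is positive and its logarithm has polynomially bounded derivatives. We use his relative entropy computation, and remove these hypotheses by adding a small floor to the smooth solution.

For $f\ge0$ and $p>0$, let $\mathcal H=\int\big(f\ln(f/p)-f+p\big)$. We use the elementary inequalities

$$\int(\sqrt f-\sqrt p)^2\le\mathcal H,\qquad f\le2p+2(\sqrt f-\sqrt p)^2,\qquad\Big(\int|f-p|\psi\Big)^2\le2\mathcal H\int(f+p)\psi^2.\tag{18}$$

They hold equally for weighted sums.

**Proposition 7.** If $f_0$ is a Schwartz function, then $H(g(t))+\int_0^tD(g)=H(f_0)$, and every H-solution $f$ with datum $f_0$ equals $g$.

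*Proof.* We work on a bounded time interval. By (F2), $g+|\nabla^2g|\le C\langle v\rangle^{-14}$. Since $g\ge0$, Taylor's formula gives $|\nabla g|\le g/\delta+C\delta\langle v\rangle^{-14}$ for $0<\delta\le1$. Optimizing yields Glaeser's inequality $|\nabla g|^2\le Cg\langle v\rangle^{-14}$.

Let $w=\langle v\rangle^{-8}$, $p=g+\epsilon w$ with $0<\epsilon\le1$, and $P=\nabla\ln p$. Constants $C$ are independent of $\epsilon$. We have

$$|P|^2\le C\langle v\rangle^{-14}/p+C\langle v\rangle^{-2}.\tag{19}$$

Thus $g|P|^2+g|\nabla\ln g|^2\le C\langle v\rangle^{-14}$. Letting $\epsilon\to0$ in $\frac d{dt}\int p\ln p=-\mathcal B_g(\nabla\ln g,P)$ gives the entropy equality by dominated convergence. In particular, $g$ is an H-solution.

**Relative entropy.** Put $U=\int a(v-v_*)(P-P_*)p_*\,dv_*$, so that $\operatorname{div}(pU)=(a*p):\nabla^2p+8\pi p^2$. Comparison with (1) gives

$$\partial_tp=\operatorname{div}(pU)+O(\epsilon w).$$

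For fixed $\epsilon$, the function $\ln p$ grows logarithmically, and $\partial_t\ln p$, $P$, $\nabla P$ are bounded. By truncation and dominated convergence, $\ln p$ is an admissible test function for $f$.

Let $X=\nabla\ln f-P$. By (F1) and $I(f)\in L^1_{\rm loc}$, we have $fX\in L^1$ for almost every $t$. The quantity $a(v-v_*)(P-P_*)$ is bounded. This justifies the identities

$$-\int\frac fp\operatorname{div}(pU)=\int fX\cdot U,\qquad \mathcal B_f(P,X)=\int fX\cdot(U+W),$$

where $W=\int a(v-v_*)(P-P_*)(f_*-p_*)\,dv_*$. By (18), $\int f\epsilon w/p\le C(\epsilon+\mathcal H)$. The entropy inequality and the weak formulation therefore give

$$\mathcal H(t)\le\mathcal H(0)+\int_0^t\Big(-\mathcal B_f(X,X)-\int fX\cdot W+C(\epsilon+\mathcal H)\Big).\tag{20}$$

Also $\mathcal H(0)\le C\epsilon$, because $g\le p$.

**Estimates.** Put $\mathcal J=1+\int(f+p)\langle v\rangle^6|P|^2$. By (18), (19) and (F1),

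$$\mathcal J\le C+C\int\langle v\rangle^{-8}\frac{f+p}p\le C(1+\mathcal H/\epsilon).\tag{21}$$

Step 1 of Proposition 6 applies verbatim, with $v$ in place of $c_K$ and integrals in place of sums. It gives $X=b+\lambda v+Y$ with $\int f\langle v\rangle^{-3}|Y|^2\le C\mathcal B_f(X,X)$. With $s,\ell,\chi$ as in Step 2, uniform integrability gives $\int\chi f|\ell|^2\ge c$. Since $fX=\nabla(f-p)-(f-p)P$, testing against $\chi\ell$ yields

$$cs\le C\int|f-p|(1+|P|)+C\mathcal B_f(X,X)^{1/2}.$$

By (18) we conclude that

$$\int f\langle v\rangle^{-3}|X|^2\le C\mathcal B_f(X,X)+C\mathcal H\mathcal J.\tag{22}$$

Let $k(t)=1+I(f(t))$, which is integrable in time. Hardy's inequality on $B(y,1)$, applied to $\sqrt f$, and the moment bounds give

$$\int\frac{(f+p)\langle v\rangle^j}{|v-y|^2}\,dv\le Ck\langle y\rangle^{j+3},\qquad j=0,3 .$$

By (18),

$$|W|^2\le C\mathcal H\int\frac{(|P|^2+|P_*|^2)(f_*+p_*)}{|v-v_*|^2}\,dv_* .$$

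Multiply by $f\langle v\rangle^3$ and integrate. Use the case $j=0$ for the term with $P$, and the case $j=3$ for the term with $P_*$. This gives

$$\int f\langle v\rangle^3|W|^2\le Ck\,\mathcal H\mathcal J.\tag{23}$$

**Conclusion.** By (20)–(23) and Young's inequality, the bounded function $y=\mathcal H/\epsilon$ satisfies

$$y(t)\le C+C\int_0^tk\,(1+y)^2 .$$

So $y\le C$ on an interval $[0,t']$ with $t'>0$ independent of $\epsilon$. Letting $\epsilon\to0$ gives $f=g$ there.

Suppose that $[0,t^*)$ is the maximal interval of agreement and that $t^*<\infty$. Weak continuity gives $f(t^*)=g(t^*)$. By the entropy equality for $g$, the function $f(t^*+\cdot)$ is an H-solution with this Schwartz datum. The argument above then extends the interval, a contradiction. ∎

**Proof of Theorem 3.** It suffices to show that $\|f_h(t_h)-g(t_h)\|_1\to0$ along every subsequence for which $t_h\to t\in[0,\infty]$ and the conclusions of Theorem 2 hold. By Proposition 7 the limit is $g$. For finite $t$, (17) and the entropy equality give

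$$\lim H(f_h(t_h))=\lim H_h(f^{n(t_h)})=H(g(t)).\tag{24}$$

Suppose $t<\infty$. Pinsker's inequality gives, for probability densities,

$$\tfrac14\|F-G\|_1^2\le H(F)+H(G)-2H\big(\tfrac{F+G}2\big).$$

Take $F=f_h(t_h)$ and $G=g(t)$. By (24) and lower semicontinuity, the right side tends to $0$. Also $g(t_h)\to g(t)$ in $L^1$.

Suppose $t=\infty$. The entropy $H_h(f^n)$ is nonincreasing, and $\int f_h|v|^2\to3$ uniformly in time. Applying (24) at a fixed time $T$ gives

$$\limsup H(f_h(t_h)|M)\le H(g(T)|M).$$

By (F1) the right side tends to $0$ as $T\to\infty$. Thus $f_h(t_h)$ and $g(t_h)$ both tend to $M$ in $L^1$. ∎

## 6. Proof of Theorem 4

We compare $f^n$ with $g$ plus a constant floor. The floor makes the error at $\partial\Omega$ small enough for Gronwall's lemma. Put

$$\epsilon=e^{-\mu R^2/2},\qquad p=g+\epsilon,\qquad P=\nabla\ln p,\qquad\eta=h^\kappa+\tau+\epsilon^{1/3},\qquad\mathcal L=\{|v|\ge R-3\}.$$

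The symbol $\wp$ denotes a weight $C\langle v\rangle^k$, with $C,k$ depending only on $g,T,\theta$ and changing from line to line. Finitely many such weights occur. Choosing $N$ and $R_0$ last, we may assume $(h+\eta)\wp\le R^{-2}$ on $B_{3R}$.

Assumption (T) has the following consequences.

- Derivatives of $p$ are $O(\wp p)$, and derivatives of $\ln p$ are $O(\wp)$.
- On $B_{3R}$ we have $p\le Ce^{-\mu|v|^2/18}$. There $p$ changes by a factor at most $2$ over distances $O(h)$ and times $\tau$.
- On $\mathcal L$ we have $p\le2\epsilon$ and $g/p\le C\eta$. Hence $|P|+|\partial_tp|/p\le\wp\eta$ there.
- $\epsilon|\Omega|\le C\eta^2$.

Let $p^n_i=p(t_n,v_i)$. We fix $n$ and omit it where possible. Put

$$\Psi_{KL}=a_h(c_K-c_L)(\nabla_K\ln p-\nabla_L\ln p),\qquad U_K=\sum_L|L|p_L\Psi_{KL}.$$

By (6), $|\Psi_{KL}|\le\wp(c_K)\wp(c_L)$, and so $|U_K|\le\wp(c_K)$.

### 6.1 Consistency

**Lemma 8.** There are numbers $r_i$ and vectors $e_K$ such that, for all nodal $\psi$,

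$$\tau^{-1}(p^n-p^{n-1},\psi)_h+\sum_K|K|p_KU_K\cdot\nabla_K\psi=(pr,\psi)_h+\sum_K|K|p_Ke_K\cdot\nabla_K\psi,\tag{25}$$

$$|r_i|\le\wp(v_i)\eta+CR^{-2}\mathbf 1_{v_i\in\mathcal L},\qquad|e_K|\le\wp(c_K)\eta+CR^{-2}\mathbf 1_{K\subset\mathcal L}.$$

*Proof.* For any vectors $J_K$, the identity (25) holds with

$$p_Ke_K=p_KU_K-J_K,\qquad p_ir_i=\frac{p_i^n-p_i^{n-1}}\tau+\frac1{\omega_i}\sum_K|K|J_K\cdot\nabla_K\phi_i.\tag{26}$$

We construct $J_K$ from a truncated continuous flux.

**The continuous flux.** Let $0\le\chi\le1$ equal $1$ on $B_{R-2}$ and be supported in $B_{R-1}$, with derivatives bounded independently of $R$. Put

$$q=\chi p,\qquad U=\int a(v-v_*)(P-P_*)q_*\,dv_*=(a*q)P-a*(qP),\qquad J=qU.$$

The functions $q-g$ and $qP-\nabla g$, and their first derivatives, are $O(\eta)$ in $L^1\cap L^\infty$. So $U$ differs from $U_0=(a*g)P-a*\nabla g$ by $O(\wp\eta)$, together with first derivatives.

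By (1), $\operatorname{div}(pU_0)=\partial_tp+8\pi\epsilon g$. Since $|\operatorname{div}a(z)|=2|z|^{-2}$, we also have $|a*\nabla g|\le C\langle v\rangle^{-2}$. It follows that, on $B_{3R}$,

$$|U|\mathbf 1_{\mathcal L}\le CR^{-2},\qquad|\partial_tp-\operatorname{div}J|\le p\,\big(\wp\eta+CR^{-2}\mathbf 1_{|v|\ge R-2}\big).\tag{27}$$

Let $v\in K$, $v_*\in L$ and $z=v-v_*$. Then

$$|\Psi_{KL}-a(z)(P-P_*)|\le\wp\wp_*h(1+|z|^{-1}).$$

For $|z|\le Ch$ this holds because both terms are $O(\wp\wp_*)$. Otherwise it follows from (5) and $|\nabla a(z)|\le C|z|^{-2}$. Moreover $p_L-q(v_*)=O(\wp_*hp_*+\epsilon)$. Integrating in $v_*$ gives

$$U_K=U(v)+O\big(\wp\,(h+\eta)\big)\qquad(v\in K).\tag{28}$$

**General meshes.** Take $J_K=|K|^{-1}\int_KJ$. If $K\not\subset\mathcal L$, then $\chi=1$ on $K$, and (28) gives $e_K=O(\wp\eta)$. If $K\subset\mathcal L$, then (27) and (28) give $e_K=O(R^{-2})$. The sum in (26) equals $-\int\phi_i\operatorname{div}J$. So (27) and Taylor's formula give the bound on $r_i$.

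**The Kuhn mesh.** Here $c_K$ is the centre of the cube containing $K$, and $c_K\in K$. Each cell has the form $c_K+hS$, where $S$ ranges over six reference tetrahedra. This family is invariant under $S\mapsto-S$.

For $x\in\mathbb R^3$, let $P_S(x)$ be the discrete gradient of $\ln p$ on $x+hS$. Let $q_S(x)$ be $\chi(x)$ times the mean of $p$ over the vertices of $x+hS$. Taylor's formula gives

$$P_S=P+hP_S'+O(\wp h^2),\qquad q_S=q+hq'_S+O(\wp p\,h^2).$$

Here and below, primed terms change sign under $S\mapsto-S$. They are $O(\wp)$ or $O(\wp p)$, like the leading terms, and all bounds hold also for derivatives in $x$. All terms in the expansion of $q_S$ are supported in $B_R$, so they have uniform Gaussian bounds.

Let $h'=h/\sqrt3$, and define the lattice convolution

$$a\star\varphi(x)=h'^3\sum_{z\in h'\mathbb Z^3}a_h(z)\varphi(x-z).$$

It commutes with derivatives, and it is uniformly bounded on functions with a fixed Gaussian bound. Put

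$$U_S=\frac16\sum_{S'}\big[(a\star q_{S'})P_S-a\star(q_{S'}P_{S'})\big].$$

The primed terms cancel in the sum over $S'$, so

$$U_S=(a\star q)P-a\star(qP)+h(a\star q)P_S'+O(\wp h^2).$$

Apart from $O(1)$ lattice cubes near $z=0$, the first two terms form the midpoint rule for

$$U(x)=\int a(z)\big(P(x)-P(x-z)\big)q(x-z)\,dz .$$

The integrand is $O(\wp(x))$, so the exceptional cubes contribute $O(\wp h^3)$. Its second $z$-derivatives are bounded by $\wp(x)(1+|z|^{-2})e^{-c|x-z|^2}$, which is integrable in $z$. The quadrature error is therefore $O(\wp h^2)$. The same argument applies after differentiation in $x$. Thus

$$J_S:=q_SU_S=J+hJ_S'+O(\wp p\,h^2).$$

For $K=c_K+hS$, take $J_K=J_S(c_K)$. The sums $U_K$ and $U_S(c_K)$ differ only through cells $L$ with $\chi(c_L)\ne1$. On these $p_L\le2\epsilon$, so the difference is $O(\wp\eta)$. Hence $e_K=(1-\chi(c_K))U_K+O(\wp\eta)$, and (27), (28) give the bound on $e_K$.

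For a vertex $y$ of $S$, let $n_{S,y}$ be the gradient of its barycentric coordinate. Then $\sum_yn_{S,y}=0$ and $\sum_yy\otimes n_{S,y}=\mathrm{Id}$. At an interior node we have $\omega_i=6|K|$, and the last term in (26) equals

$$\frac1{6h}\sum_{S,y}J_S(v_i-hy)\cdot n_{S,y}=-\operatorname{div}J+\frac h6\sum_S\Big(-\operatorname{div}J'_S+\frac12\sum_y(y\cdot\nabla)^2J\cdot n_{S,y}\Big)+O(\wp p\,h^2),$$

with the right side evaluated at $v_i$. The bracket changes sign under $S\mapsto-S$, so its sum vanishes. Near boundary nodes, $J_K$ and $J$ are zero. Now (27) gives the bound on $r_i$. ∎

### 6.2 Stability

Let $\rho=f^n/p^n$, $u=\ln\rho$, and

$$\mathcal H^n=\sum_i\omega_i\big(f_i^n\ln(f_i^n/p^n_i)-f_i^n+p_i^n\big).$$

The summand is jointly convex in $(f_i,p_i)$. Hence

$$\mathcal H^n-\mathcal H^{n-1}\le(f^n-f^{n-1},u)_h-(p^n-p^{n-1},\rho-1)_h .$$

By symmetry in $K$ and $L$,

$$B_f(\ln p,u)=\sum_K|K|f_K\nabla_Ku\cdot(U_K+W_K),\qquad W_K=\sum_L|L|(f_L-p_L)\Psi_{KL}.$$

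Using (2) with $\psi=u$ and (25) with $\psi=\rho-1$, we obtain

$$\begin{aligned}\frac{\mathcal H^n-\mathcal H^{n-1}}\tau+B_f(u,u)\le{}&\sum_K|K|\,U_K\cdot(p_K\nabla_K\rho-f_K\nabla_Ku)\\&-\sum_K|K|\big(f_KW_K\cdot\nabla_Ku+p_Ke_K\cdot\nabla_K\rho\big)-(f-p,r)_h .\end{aligned}\tag{29}$$

The vectors $f^n$ lie in a fixed class $\mathcal A(E)$, and $p$ is bounded above and below on $\overline B_{r_0+3}$. Proposition 6 and (18) give

$$B_f(u,u)\ge cI_f(u)-C\mathcal H^n .$$

The ratio $f_K/p_K$ is a convex combination of the $\rho_i$, $i\in K$, and $p_K\max_{i\in K}\rho_i\le8f_K$. Lemma 5 therefore gives

$$|p_K\nabla_K\rho-f_K\nabla_Ku|\le Chf_K|\nabla_Ku|^2,\qquad|p_K\nabla_K\rho|\le Cf_K|\nabla_Ku| .$$

So the first sum in (29) is at most $CR^{-2}I_f(u)$, and is absorbed. By Young's inequality and (18),

$$\frac{\mathcal H^n-\mathcal H^{n-1}}\tau\le C\mathcal H^n+C\sum_K|K|f_K\langle c_K\rangle^3\big(|W_K|^2+|e_K|^2\big)+C(f+p,r^2)_h .$$

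Let $m_n=(f^n+p^n,\langle v\rangle^k)_h\ge1$, with $k$ fixed and large. By (18), $|W_K|^2\le\wp(c_K)m_n\mathcal H^n$. The terms $\wp\eta$ in Lemma 8 contribute at most $Cm_n\eta^2$. Since $\langle c_K\rangle^3R^{-4}\le C$, the terms supported in $\mathcal L$ contribute at most

$$C\sum_{v_i\in\mathcal L}\omega_i(f_i+p_i)\le C(\mathcal H^n+\epsilon|\Omega|).$$

Thus $y_n=\mathcal H^n+\eta^2$ satisfies

$$y_n\le y_{n-1}+C\tau m_n^2y_n,\qquad m_n\le CR^k,\qquad m_n\le C_1(1+R^ky_n).\tag{30}$$

The last bound follows from (18). Initially, $Z=(f_0,1)_h=1+O(h^2+\epsilon)$, and

$$\mathcal H^0\le Z-1-\ln Z+\epsilon|\Omega|\le C\eta^2 .$$

Since $\tau R^{2k}$ is small, the first two bounds in (30) give $y_n\le2y_{n-1}$. If $R^ky_{n-1}\le1$, the third then gives $m_n\le3C_1$, and so $y_n\le(1+C\tau)y_{n-1}$. For $N$ and $R_0$ large we have $CR^ke^{CT}\eta^2\le1$. Induction therefore gives $y_n\le Ce^{Ct_n}\eta^2$ for all $t_n\le T$. Finally, by (18),

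$$\sum_i\omega_i|f_i^n-g(t_n,v_i)|\le C\sqrt{\mathcal H^n}+\epsilon|\Omega|\le C\eta.\qquad∎$$

### 6.3 Verification of (T)

**Lemma 9.** Let $f_0$ be a normalized finite sum of terms $m_je^{-\beta_j|v-u_j|^2}$, with $m_j,\beta_j>0$. Then (T) holds for every $T$.

*Proof.* Regard (1) as the linear equation $\partial_tg=A:\nabla^2g+(8\pi g)g$, with $A=a*g$. By (F2) and the equation, its coefficients are bounded together with all their derivatives.

Since $a(z)z=0$,

$$(v-u_j)\cdot A(v-u_j)\le\int\frac{|v_*-u_j|^2}{|v-v_*|}\,g_*\,dv_*\le C .$$

Hence $|A:\nabla^2f_0|\le Cf_0$, and the maximum principle gives

$$e^{-Ct}f_0\le g\le e^{Ct}f_0.\tag{31}$$

On bounded time intervals it follows that

$$\xi\cdot A\xi\ge c\langle v\rangle^{-3}\int_{B_1}|(v-v_*)\times\xi|^2dv_*\ge c\langle v\rangle^{-3}|\xi|^2 .$$

Fix $(\bar t,\bar v)$ with $\bar t\le T$. Let $\bar A=A(\bar t,\bar v)$, $\delta=c_0\langle\bar v\rangle^{-3}$ and $t'=\max(0,\bar t-\delta^2)$. Change variables by

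$$v=\bar v+\delta\bar A^{1/2}y,\qquad t=t'+\delta^2\sigma,\qquad(y,\sigma)\in B_1\times[0,2].$$

For $c_0$ small, the new diffusion matrix $\bar A^{-1/2}A\bar A^{-1/2}$ is within $1/2$ of the identity. All derivatives of the new coefficients are bounded independently of $(\bar t,\bar v)$. By (31), $g\le Cg(\bar t,\bar v)$ on this cylinder. If $t'=0$, each derivative of the rescaled initial datum obeys a bound of the same form.

Apply the local Schauder estimates [LSU, Chapter IV, §10], in the interior if $t'>0$ and up to the initial time otherwise. They bound every rescaled derivative of $g$ at $(\bar t,\bar v)$ by $Cg(\bar t,\bar v)$. Undoing the scaling costs only powers of $\langle\bar v\rangle$, which proves (T). ∎

The same proof gives (T) whenever $f_0$ has a Gaussian upper bound and $|\nabla^k\ln f_0|\le C_k\langle v\rangle^k$ for all $k\ge1$. One replaces (31) by [FW, Proposition 1.6], which for such data gives two-sided Gaussian bounds and $|\nabla^k\ln g|\le C\langle v\rangle^k$ for $k=1,2$. Equation (1) then gives $|\partial_t\ln g|\le C\langle v\rangle^2$, so $g$ is again comparable to $g(\bar t,\bar v)$ on each cylinder.
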